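# Kronecker quivers and cuspidal curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Donaldson–Thomas invariants of the $m$-Kronecker quiver in dimension $n(a,b)$ are asymptotic to $C\,n^{-5/2}R^{-n}$ whenever $m\geq \max(a+b,3)$. We also prove this for $m=3$ and $(a,b)=(3,2)$, as predicted by Mainiero. The proof turns the wall-crossing formula into a family of rational curves in a cluster surface, and identifies the dominant singularity of the generating series with the appearance of an ordinary cusp.

## 0. Introduction

### 0.1. Overview

The $m$-Kronecker quiver $K_m$ has two vertices joined by $m$ parallel arrows. Its Donaldson–Thomas (DT) invariants describe the basic wall-crossing of two charges with pairing $m$ [KS], and they also count rational curves in log Calabi–Yau surfaces [GPS, GP]. For $m\geq 3$, they are non-zero throughout a two-dimensional cone of dimension vectors.

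On the diagonal of this cone, a closed formula of Reineke [R2] gives exponential growth with polynomial correction $n^{-5/2}$, a fact central to the study of wild BPS spectra in [GLMMN]. Mainiero [M] found the same correction for $K_3$ in dimension $(3n,2n)$, starting from a conjectural equation obtained from spectral networks. These examples raise the problem of proving the $n^{-5/2}$ law away from the diagonal. For each slope, we solve this problem for all but an explicit finite set of values of $m$. We also solve it in Mainiero's example.

### 0.2. Background and main result

#### 0.2.1. Kronecker DT invariants

Fix $m\geq 3$ and coprime positive integers $a,b$ such that
$$a^2+b^2<mab. \tag{0.1}$$
Let $\mathcal M_n$ be the moduli space of semistable representations of $K_m$ of dimension $(na,nb)$, for the non-trivial stability condition. Its stable locus is non-empty [K, S]. The DT invariant is
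$$\Omega_n:=\dim IH^*(\mathcal M_n,\mathbb Q)\in\mathbb Z_{\geq1}.$$

#### 0.2.2. Log Gromov–Witten invariants

Take the toric surface with rays $(-1,0)$, $(0,-1)$, $(a,b)$, and blow up $m$ points on each of the first two toric divisors. Let $N_n$ be the genus zero invariant of [GPS] counting curves which meet the boundary only at one point of the third divisor, with contact order $n$, summed over curve classes.

#### 0.2.3. Main result

The following is Theorem 3.4 below.

**Theorem 0.1.** *Assume that $a+b\leq m$, or that $m=3$ and $\{a,b\}=\{2,3\}$. There are algebraic numbers $0<R<1$ and $D>0$ such that, as $n\to\infty$,*
$$\Omega_n=\frac{n^{-5/2}R^{-n}}{m\sqrt{\pi D}}\big(1+O(n^{-1})\big),\qquad N_n=\frac{n^{-5/2}R^{-n}}{\sqrt{\pi D}}\big(1+O(n^{-1})\big). \tag{0.2}$$

Duality and reflection functors identify the moduli spaces for $(a,b)$, $(b,a)$ and $(a,ma-b)$. The conclusion therefore holds on the whole orbit of each of these rays.

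Both constants are geometric. For every $(a,b)$ satisfying (0.1), we construct a family of rational curves $\gamma_X$ in a cluster surface. The number $R$ is the first positive value of $X$ at which $\gamma_X$ has a cusp, and $D$ is the determinant of the second and third derivatives of the curve there.

For fixed $m$, we do not prove (0.2) for all slopes. For an arbitrary slope, Theorem 3.1 reduces it to two conditions on the cusps, which we verify only in the cases of Theorem 0.1.

### 0.3. Related works

*Growth of Kronecker invariants.* Douglas's conjecture concerns the exponential growth rate of the Euler characteristics of Kronecker moduli spaces; see Weist [W] and the recent work of Okada [O]. The expansion (0.2) is a finer statement along a fixed ray. To our knowledge, it had been proved only for the diagonal and its reflections.

*Algebraic generating series.* The observation that the generating series along a ray is algebraic is due to Kontsevich and Soibelman, and its consequences for asymptotics are developed in [M]. We include a short proof, since we use it. Algebraicity alone determines neither the exponent nor the number of dominant singularities.

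*Cusps in Laplacian growth.* Our identity (2.2) has the form of the Polubarinova–Galin equation, whose polynomial solutions typically break down by forming a cusp [GV]. The local relation between an ordinary cusp and a square root singularity is classical there. To control the cusps globally, we use the positivity of theta functions proved by Gross–Hacking–Keel–Kontsevich [GHKK].

## 1. Donaldson–Thomas invariants of Kronecker quivers

### 1.1. The wall-crossing formula

Given a primitive $(i,j)\in\mathbb N^2$ and a series $F_{i,j}\in1+x^iy^j\,\mathbb Q[[x^iy^j]]$, consider the automorphism
$$T_{i,j}:\quad x^{1/m}\mapsto x^{1/m}F_{i,j}^{-j},\qquad y^{1/m}\mapsto y^{1/m}F_{i,j}^{\,i}$$
of $\mathbb Q[[x,y]][x^{\pm1/m},y^{\pm1/m}]$. Take $F_{1,0}=1+x$ and $F_{0,1}=1+y$. The other series $F_{i,j}$ are uniquely determined by
$$T_{1,0}\circ T_{0,1}=T_{0,1}\circ\cdots\circ T_{i,j}\circ\cdots\circ T_{1,0}, \tag{1.1}$$
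where the slopes $j/i$ decrease from left to right. We put $X=x^ay^b$ and $F(X)=F_{a,b}$.

**Theorem 1.1** ([R1, R2, MR] and [GPS]). *Let $\epsilon_n=(-1)^{n(a^2+b^2-mab)}$. Then*
$$F=\prod_{n\geq1}(1-\epsilon_nX^n)^{-\epsilon_n n\,\Omega_n},\qquad m\log F=\sum_{n\geq 1}nN_nX^n. \tag{1.2}$$

In particular, $F$ has non-negative coefficients, the coefficient of $X$ is positive, and
$$\frac{N_n}{m}=\sum_{k\mid n}\frac{\epsilon_{n/k}^{\,k-1}}{k^2}\,\Omega_{n/k}. \tag{1.3}$$

### 1.2. Cluster variables at a wall

Define a grading by $\deg x=b$ and $\deg y=-a$. Choose integers $r,s$ with $rb-sa=1$ and put $z=x^ry^s$. Then $\deg X=0$, $\deg z=1$, and
$$x=X^{-s}z^b,\qquad y=X^rz^{-a}. \tag{1.4}$$
We also set $\mu=a/m$ and $\nu=b/m$. By (0.1),
$$\mu<b,\qquad \nu<a,\qquad (b-\mu)(a-\nu)>\mu\nu. \tag{1.5}$$

Write the right side of (1.1) as $g_-\circ T_{a,b}\circ g_+$. The series occurring in $g_-$ involve monomials of negative degree, and those in $g_+$ involve monomials of positive degree. Set
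$$\Gamma:=g_-^{-1}\circ T_{1,0}=T_{a,b}\circ g_+\circ T_{0,1}^{-1},$$
and define $A,B,A^*,B^*\in\mathbb Q[[x,y]]$ by
$$\begin{aligned}
P&:=\Gamma(y^{1/m})=y^{1/m}A, &\qquad P^*&:=g_-^{-1}(y^{-1/m})=y^{-1/m}A^*,\\
Q&:=\Gamma(x^{1/m})=x^{1/m}B, & Q^*&:=T_{a,b}\,g_+(x^{-1/m})=x^{-1/m}B^*.
\end{aligned} \tag{1.6}$$

**Lemma 1.2.** *We have*
$$AA^*=1+xB^m,\qquad BB^*=1+yA^m. \tag{1.7}$$
*The four series are Laurent polynomials in $z$ over $\mathbb Q((X))$. More precisely,*
$$A=\sum_{k=0}^bA_k(X)z^k,\qquad B=\sum_{j=0}^aB_j(X)z^{-j},$$
*with*
$$A_0=F^a,\qquad A_b=X^{-s},\qquad B_0=1,\qquad B_a=X^rF^{ma-b}.$$
*The degrees occurring in $A^*$ lie in $[b-ma,0]$, and its degree zero part is $1$. The degrees occurring in $B^*$ lie in $[0,mb-a]$.*

*Proof.* The first expression for $\Gamma$ gives $Q=g_-^{-1}(x^{1/m})$ and $P=g_-^{-1}(y^{1/m}(1+x))$. Hence $PP^*=1+Q^m$, and both $B$ and $A^*$ equal $1$ plus terms of negative degree.

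The second expression gives $P=T_{a,b}\,g_+(y^{1/m})$ and $Q=T_{a,b}\,g_+(x^{1/m}(1+y))$. Hence $QQ^*=1+P^m$, and $A-F^a$ and $B^*-F^b$ contain only terms of positive degree.

It follows that $A=(1+xB^m)/A^*$ has top part $x$, and that $B=(1+yA^m)/B^*$ has bottom part $yF^{ma-b}$. Solving (1.7) for $A^*$ and $B^*$ gives the remaining bounds. ∎

### 1.3. Positivity

**Lemma 1.3.** *The Laurent series $A_k$, $B_j$ and $\widetilde B_j:=B_jF^{\,b-mj}$ have non-negative coefficients.*

*Proof.* In the lattice generated by the exponents of $x^{1/m}$ and $y^{1/m}$, equation (1.1) expresses the consistency of the rank two cluster scattering diagram with initial functions $1+x$ and $1+y$. We use three properties of its theta functions:

1. at every general endpoint they have non-negative coefficients, by [GHKK, Thm 1.13];
2. their expansions at two endpoints are related by the path-ordered product [GHKK, Thm 3.5];
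3. if the index and the endpoint lie in the same cluster chamber, the expansion is the corresponding monomial [GHKK, Cor 3.9].

The quadrant spanned by the exponents of $x$ and $y$ is a cluster chamber. Modulo any power of $(x,y)$, the path-ordered products from this chamber to the two sides of the ray $\mathbb R_{\leq0}(a,b)$ are $\Gamma$ and $T_{a,b}^{-1}\circ\Gamma$. Thus $P$, $Q$ and $T_{a,b}^{-1}(Q)$ have non-negative coefficients. Finally, $T_{a,b}^{-1}$ multiplies $x^{1/m}z^{-j}$ by $F^{\,b-mj}$. ∎

## 2. Rational curves in a cluster surface

In this section, we assume only (0.1).

### 2.1. The cluster surface

Let $U\subset\mathbb C^4$ be the surface with equations
$$PP^*=1+Q^m,\qquad QQ^*=1+P^m.$$
It is a smooth complete intersection. Indeed, the Jacobian minors for the pairs of variables $(P^*,Q^*)$, $(Q,Q^*)$ and $(P,P^*)$ are $PQ$, $mQ^m$ and $mP^m$ up to sign, and $P,Q$ have no common zero on $U$. The form
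$$\omega=m^2\,d\log Q\wedge d\log P$$
is a constant multiple of the Poincaré residue. It therefore extends to a nowhere vanishing holomorphic $2$-form on $U$.

Let $\mathcal S$ be the complex scheme of tuples $(X,A,A^*,B,B^*)$, where $X\neq0$ and the other entries are Laurent polynomials in $z$ with the degree bounds of Lemma 1.2. We require (1.7), with $x,y$ given by (1.4), together with
$$A_b=X^{-s},\qquad B_0=1,\qquad A_0B_a\neq0.$$

Write $X=e^t$ and $z=e^\zeta$. Multiplying by fractional powers of $x$ and $y$ as in (1.6), a point of $\mathcal S$ and a choice of $t$ define a holomorphic map
$$\gamma=(P,P^*,Q,Q^*):\mathbb C\longrightarrow U$$
in the variable $\zeta$. Explicitly,
$$P=X^{r/m}\sum_{k=0}^bA_ke^{(k-\mu)\zeta},\qquad Q=X^{-s/m}\sum_{j=0}^aB_je^{(\nu-j)\zeta}. \tag{2.1}$$
Translating $\zeta$ or $t$ by $2\pi i$ composes $\gamma$ with a diagonal automorphism of $U$ which preserves $\omega$. We denote $\partial/\partial\zeta$ by a prime.

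**Definition 2.1.** A *cusp* of $\gamma$ is a point $z=e^\zeta\in\mathbb C^*$ with $\gamma'(\zeta)=0$.

### 2.2. Deformations

A Zariski tangent vector to $\mathcal S$ gives a number $\delta t$ and a vector field $\delta\gamma$ along $\gamma$, and is determined by them.

**Lemma 2.2.** *For every tangent vector to $\mathcal S$, we have*
$$\omega(\gamma',\delta\gamma)=\delta t \tag{2.2}$$
*identically in $\zeta$. If $\delta t=0$, then $\delta\gamma=h\gamma'$ for a rational function $h(z)$ with*
$$h(\infty)=0,\qquad h(0)=-\tfrac ma\,\delta\log A_0.$$
*The poles of $h$ are cusps, and their orders are at most the orders of vanishing of $\gamma'$.*

*Proof.* The left side of (2.2) is holomorphic and $2\pi i$-periodic, so it is a holomorphic function of $z\in\mathbb C^*$. As $z\to\infty$,
$$\log Q=\tfrac1m\log x+O(z^{-1}),\qquad \log P=\tfrac1m\log y+\log x+O(z^{-1}).$$
The derivatives and variations of the error terms are also $O(z^{-1})$. Hence the left side tends to
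$$(\log x)'\,\delta\log y-(\log y)'\,\delta\log x=(rb-sa)\,\delta t=\delta t.$$
As $z\to0$, the derivatives and variations of $\log P$ and $\log Q$ stay bounded, because $A_0B_a\neq0$. Liouville's theorem gives (2.2).

Suppose that $\delta t=0$. Since $\omega$ is non-degenerate, $\delta\gamma=h\gamma'$ for a meromorphic function $h$ on $\mathbb C^*$ with poles as stated. Its limit at $\infty$ is read off from $h=\delta\log Q/(\log Q)'$, and its limit at $0$ from $h=\delta\log P/(\log P)'$. Both are finite, so $h$ is rational. ∎

**Corollary 2.3.** *If $\gamma$ has a cusp, then $dX$ vanishes on the tangent space of $\mathcal S$. Otherwise, $dX$ is injective on it.*

*Proof.* In the first case, evaluate (2.2) at the cusp. In the second, a function $h$ as in Lemma 2.2 has no pole and vanishes at infinity, so it is zero. ∎

**Corollary 2.4.** *The series $A_k$ and $B_j$ are algebraic over $\mathbb Q(X)$.*

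*Proof.* Lemma 1.2 gives a $\mathbb C((X))$-point of $\mathcal S$. Its Zariski closure $\mathcal S_0$ is irreducible, and $X$ is non-constant on it. At a general point of $\mathcal S_0$, the form $dX$ is non-zero, hence injective by Corollary 2.3. So $\mathcal S_0$ is a curve, and the series are algebraic over $\mathbb C(X)$. Their coefficients are rational, so they are algebraic over $\mathbb Q(X)$. ∎

### 2.3. The limiting curves

Let $R>0$ be the smallest radius of convergence among the series $A_k$ and $B_j$. By (1.2), $A_0=F^a$ dominates $\prod_{n}(1+X^n)$ coefficientwise. Therefore $R\leq1$.

For $0<X<R$, the values of these series give a path in $\mathcal S_0$. The functions $P,Q$ are then positive for real $\zeta$, and (2.2) reads
$$(\log Q)'\,\partial_t\log P-(\log P)'\,\partial_t\log Q=m^{-2}. \tag{2.3}$$

**Lemma 2.5.** *The series $A_k$, $B_j$ and $\widetilde B_j$ converge absolutely on $|X|=R$. Moreover, $R<1$, and $F$ has no zero in $|X|\leq R$.*

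*Proof.* Let $c$ be a non-zero series among the $A_k$ and $B_j$. It is algebraic with non-negative coefficients. Its Puiseux expansion therefore gives an exponent $e(c)\geq0$ such that, as $X\uparrow R$,
$$c(X)\sim \mathrm{const}\cdot(R-X)^{-e(c)},\qquad (R-X)\frac{d\log c}{dX}\longrightarrow e(c).$$
Define continuous piecewise linear functions of $\sigma\in\mathbb R$ by
$$\psi(\sigma)=\max_k\big(e(A_k)+(k-\mu)\sigma\big),\qquad \phi(\sigma)=\max_j\big(e(B_j)+(\nu-j)\sigma\big),$$
where the maxima run over the non-zero series.

Fix $\sigma$ at which each maximum is attained only once. Evaluate (2.3) at $\zeta=-\sigma\log(R-X)$, multiply by $(R-X)/X$, and let $X\uparrow R$. A single term dominates in each sum (2.1), and we obtain
$$0=\phi_\sigma(\psi-\sigma\psi_\sigma)-\psi_\sigma(\phi-\sigma\phi_\sigma)=\phi_\sigma\psi-\psi_\sigma\phi,$$
where the subscript denotes $d/d\sigma$.

By (1.5), both $\phi$ and $\psi$ are positive for $\sigma\neq0$. Hence $\psi/\phi$ is constant on each open half-line. Letting $\sigma\to\pm\infty$, we find that the two constants are $(b-\mu)/\nu$ and $\mu/(a-\nu)$. They are distinct by (1.5), so continuity forces $\phi(0)=\psi(0)=0$. Thus every $e(c)$ is zero. The series $A_k,B_j$ are therefore bounded as $X\uparrow R$, and by positivity they converge absolutely on $|X|=R$.

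Since $\prod_n(1+X^n)$ diverges at $1$, we get $R<1$. Next, $\sum_n n\Omega_nR^n\leq F(R)<\infty$. The product (1.2) thus converges absolutely on the closed disc and has no zero there. Finally, $\widetilde B_j$ is holomorphic for $0<|X|<R$, is bounded as $X\uparrow R$, and has non-negative coefficients. So it too converges absolutely on $|X|=R$. ∎

We obtain a continuous map $X\mapsto \mathbf s(X)\in\mathcal S_0$ on $0<|X|\leq R$. We denote the corresponding curves by $\gamma_X$.

**Lemma 2.6.** *If $|X_1|=R$ and $\gamma_{X_1}$ has no cusp, then $\mathbf s$ extends holomorphically to a neighborhood of $X_1$.*

*Proof.* The scheme $\mathcal S$ contains the curve $\mathcal S_0$ through $\mathbf s(X_1)$, and $dX$ is injective on its tangent space there. Hence $\mathcal S$ is smooth of dimension one at this point, with local coordinate $X$. By continuity, $\mathbf s$ agrees near $X_1$ with the inverse of this coordinate. ∎

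By (2.1), (1.5) and Lemma 1.3, for $0<X\leq R$ the functions $P$ and $Q$ of $\zeta\in\mathbb R$ have positive second derivative and tend to infinity at both ends. Let $\zeta_P(X)$ and $\zeta_Q(X)$ be their critical points. They depend continuously on $X$.

**Theorem 2.7.** *We have $\zeta_P(X)\neq\zeta_Q(X)$ for $0<X<R$, and $\zeta_P(R)=\zeta_Q(R)$. In particular, $\gamma_R$ has a cusp at $z_0=e^{\zeta_0}>0$, where $\zeta_0:=\zeta_P(R)$.*

*Proof.* The first claim follows from (2.3). Suppose that $\zeta_P(R)\neq\zeta_Q(R)$. Evaluating (2.3) at $\zeta_P(X)$ shows that $\partial_tP$ stays bounded at that point as $X\uparrow R$. Each $\partial_t(X^{r/m}A_k)$ is bounded below near $R$ by Lemma 1.3. Since a combination of them with weights bounded away from zero is bounded, each is bounded. Evaluating at $\zeta_Q(X)$ gives the same conclusion for the $B_j$.

By Euclidean division in (1.7), the coefficients of $A^*$ and $B^*$ are polynomials in $X^{\pm1}$, the $A_k$ and the $B_j$. So the tangent vectors $\partial_t\mathbf s$ are bounded, and a subsequence converges to a tangent vector at $\mathbf s(R)$ with $\delta t=1$.

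By Corollary 2.3, $\gamma_R$ has no cusp. By Lemma 2.6, all the $A_k$ and $B_j$ are then holomorphic at $R$. This contradicts Pringsheim's theorem, according to which a series with non-negative coefficients is singular at its radius of convergence.

For the last claim, note that $P,Q$ are coordinates on $U$ wherever $PQ\neq0$. ∎

## 3. Cusps and asymptotics

### 3.1. The singularity at an ordinary cusp

For the curve $\gamma_R$, define
$$D:=m^2\,\frac{Q''P'''-Q'''P''}{PQ}\Big|_{\zeta=\zeta_0}. \tag{3.1}$$

**Theorem 3.1.** *Let $(a,b)$ satisfy (0.1). Assume that:*

*(i) if $|X|=R$ and $z$ is a cusp of $\gamma_X$, then $(X,z)=(R,z_0)$;*

*(ii) $D\neq0$.*

*Then $D>0$, the numbers $R$ and $D$ are algebraic, and (0.2) holds.*

*Proof.* We first find a local coordinate on $\mathcal S$ at $\mathbf s(R)$. Every tangent vector there has $\delta t=0$, by Corollary 2.3. The only cusp is $z_0$, and $\gamma'$ has a simple zero there because $P''>0$. Put $u=\frac ma\log(A_0/A_0(R))$, viewed as a function on $\mathcal S$ near $\mathbf s(R)$. By Lemma 2.2,
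$$\delta\gamma=\delta u\,\frac{z_0}{z-z_0}\,\gamma'. \tag{3.2}$$
So $du$ is injective on the tangent space. As $\mathcal S$ contains $\mathcal S_0$, it is a smooth curve at $\mathbf s(R)$ with local coordinate $u$.

We now compute $t$ as a function of $u$. Near $\zeta_0$, put $L=(m\log Q,\,m\log P)$. Equation (2.2) becomes $\det(L',L_u)=t_u$. Differentiating in $u$ and evaluating at $(u,\zeta)=(0,\zeta_0)$, where $L'=0$, we get
$$t_{uu}(0)=\det(L_u',L_u).$$
We have $z_0/(z-z_0)=(\zeta-\zeta_0)^{-1}-\frac12+O(\zeta-\zeta_0)$. So at this point, (3.2) gives
$$L_u=L'',\qquad L_u'=\tfrac12(L'''-L'').$$
Since $P'=Q'=0$ there, $\det(L'',L''')=D$. Hence
$$t=\log R-\tfrac D4u^2+O(u^3).$$

On $\mathbf s(X)$, we have $u=m\log(F(X)/F(R))$, which is real and negative for $0<X<R$. Together with (ii), this gives $D>0$ and
$$m\log F(X)=m\log F(R)-\frac{2}{\sqrt D}\Big(1-\frac XR\Big)^{1/2}+\cdots,$$
a convergent power series in $(1-X/R)^{1/2}$.

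By (i) and Lemmas 2.5 and 2.6, $\log F$ is holomorphic at every other point of the closed disc of radius $R$. Singularity analysis [FS, Thm VI.4] then gives
$$nN_n=\frac{n^{-3/2}R^{-n}}{\sqrt{\pi D}}\big(1+O(n^{-1})\big).$$
Since $\sum_{k\geq2}k^{-2}<1$ and $R<1$, induction in (1.3) gives $\Omega_n=O(R^{-n})$. Substituting this back into (1.3) gives $\Omega_n=N_n/m+O(R^{-n/2})$. This proves (0.2).

Finally, $R$ is a branch point of a function algebraic over $\mathbb Q(X)$, so it is an algebraic number. The values $A_k(R)$ and $B_j(R)$ are then algebraic, and so is the root $z_0$ of $\sum_k(k-\mu)A_k(R)z^k$. By (3.1), $D$ is a rational function of these numbers. ∎

### 3.2. Uniqueness of the cusp

**Lemma 3.2.** *If $a+b\leq m$, then condition (i) of Theorem 3.1 holds.*

*Proof.* The hypothesis says that $\mu+\nu\leq1$. In particular, $\mu,\nu<1$. Let $z$ be a cusp of $\gamma_X$ with $|X|=R$, and put $v=F(X)^m/z$. The equations $P'=Q'=0$ become
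$$\mu F^a=\sum_{k=1}^b(k-\mu)A_kz^k,\qquad \nu F^b=\sum_{j=1}^a(j-\nu)\widetilde B_jv^j. \tag{3.3}$$
They hold in particular at $(R,z_0)$, with $v_0=F(R)^m/z_0$. By Lemma 1.3, the numbers
$$p_k=\frac{(k-\mu)A_k(R)z_0^k}{\mu F(R)^a},\qquad q_j=\frac{(j-\nu)\widetilde B_j(R)v_0^j}{\nu F(R)^b}$$
thus form probability distributions on $\{1,\dots,b\}$ and $\{1,\dots,a\}$. By Lemma 1.2, $p_b>0$ and $q_a>0$.

Put $\rho_1=|z|/z_0$ and $\rho_2=|v|/v_0$, so that $\rho_1\rho_2=|F(X)/F(R)|^m\leq1$. Taking absolute values in (3.3) and using Lemma 1.3, we get
$$(\rho_1\rho_2)^\mu\leq\sum_kp_k\rho_1^k,\qquad (\rho_1\rho_2)^\nu\leq\sum_jq_j\rho_2^j. \tag{3.4}$$

Suppose that $\rho_1\rho_2<1$. If $\rho_1<1$, the first inequality gives $\rho_2^\mu\leq\rho_1^{1-\mu}$, so $\rho_2<1$. In the same way, $\rho_2<1$ implies $\rho_1<1$. Hence both are less than $1$, and multiplying the inequalities (3.4) gives
$$(\rho_1\rho_2)^{\mu+\nu}\leq\rho_1\rho_2.$$
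If $(a,b)\neq(1,1)$, this inequality is strict because $p_b,q_a>0$, which contradicts $\mu+\nu\leq1$. If $(a,b)=(1,1)$, it contradicts $\mu+\nu=2/m<1$.

Therefore $|F(X)|=F(R)$. The series $F$ has non-negative coefficients and its first two coefficients are positive, so $X=R$. Now (3.4) gives $\rho_1,\rho_2\geq1$, hence $\rho_1=\rho_2=1$. With $w=z/z_0$, equations (3.3) read
$$\sum_kp_kw^k=1=\sum_jq_jw^{-j},\qquad |w|=1.$$
It follows that $w^b=w^a=1$. Since $a$ and $b$ are coprime, $w=1$. ∎

### 3.3. The cusp is ordinary

**Lemma 3.3.** *If $a+b\leq m$, then $D>0$.*

*Proof.* For $X=R$, write $P=\sum_kc_ke^{(k-\mu)(\zeta-\zeta_0)}$, with $c_k\geq0$ and $c_b>0$. At $\zeta_0$ we have
$$P'''-(1-2\mu)P''-\mu(1-\mu)P'=\sum_kc_k\,k(k-1)(k-\mu)\geq0.$$
Since $P'=0$ there, $P'''/P''\geq1-2\mu$, strictly if $b\geq2$. The same computation in the variable $-\zeta$ gives $-Q'''/Q''\geq1-2\nu$, strictly if $a\geq2$. Adding, we get
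$$\frac{P'''}{P''}-\frac{Q'''}{Q''}\;\geq\;2(1-\mu-\nu)\;\geq\;0.$$
The first inequality is strict unless $(a,b)=(1,1)$, and in that case the second is strict. As $P$, $Q$, $P''$ and $Q''$ are positive, $D>0$. ∎

### 3.4. Asymptotics of DT invariants

**Theorem 3.4.** *If $a+b\leq m$, or if $m=3$ and $\{a,b\}=\{2,3\}$, then (0.2) holds with algebraic numbers $0<R<1$ and $D>0$.*

*Proof.* We apply Theorem 3.1. When $a+b\leq m$, its hypotheses are Lemmas 3.2 and 3.3. In the other case, we may take $(a,b)=(2,3)$ by duality, and the hypotheses are checked in Lemma 4.2 below. ∎

## 4. Examples: Mainiero's ray and two explicit families

### 4.1. The ray $(2,3)$ of the $3$-Kronecker quiver

Let $m=3$ and $(a,b)=(2,3)$, and take $r=s=1$. Here $\mu+\nu=5/3$, so §§3.2–3.3 do not apply.

By Lemma 1.2, $B_2=XF^3$. Put $z=\lambda Z$, where $\lambda^2=XF^3$ and $\lambda>0$ for $X>0$. Then
$$B=1+\beta Z^{-1}+Z^{-2},\qquad A=F^2E(Z),\qquad E=1+e_1Z+e_2Z^2+e_3Z^3,$$
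with $\beta=B_1/\lambda$ and $e_k=A_k\lambda^kF^{-2}$. We also have $x=F^2e_3Z^3$ and $y=F^{-3}Z^{-2}$.

For $0<X\leq R$, the numbers $\beta,e_1,e_2$ are non-negative and $e_3>0$. All four tend to $0$ with $X$, because $A_1,A_2=O(1)$, $A_3=X^{-1}$ and $B_1=O(X)$.

The Laurent polynomial $1+xB^3$ has degrees in $[-3,3]$ and is invariant under $Z\mapsto Z^{-1}$. For small $X$, the three roots of $E$ lie outside the unit circle, so their inverses are the roots of $A^*$. Thus $A^*=E(Z^{-1})$. By analytic continuation, (1.7) gives
$$E(Z)E(Z^{-1})=F^{-2}+e_3(Z+\beta+Z^{-1})^3$$
for all $0<X\leq R$. Comparing coefficients, we get
$$e_2+e_1e_3=3\beta e_3, \tag{4.1}$$
$$e_1+e_1e_2+e_2e_3=3(1+\beta^2)e_3, \tag{4.2}$$
$$1+e_1^2+e_2^2+e_3^2=F^{-2}+(\beta^3+6\beta)e_3. \tag{4.3}$$

The function $Q$ is proportional to $Z+\beta+Z^{-1}$, so $\zeta_Q$ corresponds to $Z=1$. At this point, $P'$ is a positive multiple of $e_1+4e_2+7e_3-2$. By Theorem 2.7 and continuity,
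$$e_1+4e_2+7e_3\leq2\quad\text{on }(0,R],\ \text{with equality at }R. \tag{4.4}$$

**Lemma 4.1.** *For $0<X\leq R$, we have $\beta<1$, $e_1<0.7$ and $F<1.6$.*

*Proof.* First consider a value of $X$ at which $\beta\leq1$. By (4.2), (4.1) and (4.4),
$$e_1\leq 3e_3+3\beta e_3=(3+e_1)e_3+e_2\leq\tfrac17(3+e_1)(2-e_1).$$
So $e_1^2+8e_1\leq6$, and $e_1<0.7$.

Put $\kappa=\beta e_3\leq e_3$. By (4.1), $12\kappa\leq4e_2+3e_3$. Hence (4.4) gives $16\kappa\leq2-e_1$. In particular $e_2\leq3\kappa\leq3/8$, and $e_2e_3\leq\kappa$ since $e_3\leq2/7$. The right side of (4.2) is at least $6\kappa$, so $\frac{11}8e_1\geq5\kappa$. It follows that $e_1\geq\frac72\kappa$, and then that $\kappa\leq\frac4{39}$. By (4.3),
$$F^{-2}\geq1+e_1^2-7\kappa\geq\big(1-\tfrac72\kappa\big)^2\geq\big(\tfrac{25}{39}\big)^2.$$
Therefore $F<1.6$.

Since $\beta$ is continuous and tends to $0$ with $X$, it remains to exclude $\beta=1$. In that case $e_3=\kappa<0.103$. Equations (4.1) and (4.2) give
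$$2.3\,e_3\leq e_2\leq3e_3,\qquad 3.5\,e_3\leq e_1\leq\frac{6e_3}{1+2.3\,e_3}.$$
Both $6e/(1+2.3e)$ and $6e/(1+2.3e)-2.3e$ are increasing on $[0,0.103]$. Hence $e_1<0.5$ and $0\leq e_1-e_2<0.27$.

When $\beta=1$, the number $Z_1=e^{2\pi i/3}$ is a root of $B$. The bounds above give
$$\operatorname{Re}E(Z_1)=1+e_3-\tfrac12(e_1+e_2)>0.69,\qquad 0\leq\operatorname{Im}E(Z_1)=\tfrac{\sqrt3}2(e_1-e_2)<0.24.$$
As $0.24/0.69<0.36<\tan(\pi/9)$, the argument of $E(Z_1)$ lies in $[0,\pi/9)$. But the second equation of (1.7) gives $F^3E(Z_1)^3=-Z_1^2=e^{i\pi/3}$. This is a contradiction. ∎

**Lemma 4.2.** *Conditions (i) and (ii) of Theorem 3.1 hold for $m=3$ and $(a,b)=(2,3)$.*

*Proof.* In this proof, $e_k$ without an argument denotes the value at $R$. Suppose that $\gamma_X$ has a cusp, with $|X|=R$. The equations $Q'=P'=0$ give
$$Z=\pm1,\qquad 2=e_1(X)Z+4e_2(X)+7e_3(X)Z. \tag{4.5}$$

Put $\tau=|F(X)/F(R)|^{1/2}\leq1$. Since $|F(X)|\geq2-F(R)$, Lemma 4.1 gives $\tau\geq1/2$. By Lemma 1.3, $|e_k(X)|\leq\tau^{3k-4}e_k$. Using (4.4) and (4.5), we obtain
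$$2\leq e_1\tau^{-1}+(2-e_1)\tau^2.$$
If $\tau<1$, this is equivalent to $(2-e_1)\,\tau(1+\tau)\leq e_1$. The left side exceeds $0.9$ and the right side is less than $0.7$, which is impossible. So $\tau=1$, and therefore $X=R$. Since $e_3>0$, comparing (4.4) and (4.5) excludes $Z=-1$. This proves (i).

At $Z=1$ we have $Q'''=0$ and $Q''>0$. Moreover, $P'''$ is a positive multiple of
$$-8+e_1+64e_2+343e_3\;\geq\;-8+16(2-e_1)\;>\;0.$$
Hence $D>0$. ∎

### 4.2. The diagonal

Let $(a,b)=(1,1)$. Then $A=F+x$ and $B=1+yF^{m-1}$. Evaluating (1.7) at the root of $A$ gives Reineke's equation [R2]
$$F=(1-XF^{m-2})^{-m}.$$
Each sum in (2.1) has two terms, and (3.1) gives $D=2(m-1)^2(m-2)/m^3$. With $K=(m-1)^2$, Theorem 3.4 reads
$$\Omega_n\sim\frac1{m-1}\sqrt{\frac m{2\pi(m-2)}}\;n^{-5/2}\left(\frac{K^K}{(K-1)^{K-1}}\right)^n.$$
This agrees with Stirling's formula applied to the known expression $N_n=\frac{m^2}{Kn^2}\binom{Kn}n$.

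### 4.3. The ray $(1,2)$

Let $(a,b)=(1,2)$ and take $z=y^{-1}$. Then $A=F+A_1z+Xz^2$ and $B=1+F^{m-2}z^{-1}$, with $A_1=O(X)$. For small $X>0$, the roots of $A$ are complex conjugate. Write them as $F^{m-2}/w$ and $F^{m-2}/\bar w$, with $w\sim i\sqrt X$. The product of the roots and equation (1.7) give
$$|w|^2=XF^{2m-5},\qquad XF^{2m-4}(1+w)^m=-w^2.$$
Put $\theta=\arg(1+w)$. Then $\arg w=(\pi+m\theta)/2$, which determines $w$ in terms of $\theta$. We find
$$F=\left(\frac{\cos\frac{(m-2)\theta}2}{\cos\frac{m\theta}2}\right)^{m},\qquad X=\frac{\sin^2\theta}{\cos^2\frac{(m-2)\theta}2}\;F^{\,5-2m}.$$

For $m=4$, put $\tau=\tan^2\theta$. Then
$$F=\frac{(1+\tau)^2}{(1-\tau)^4},\qquad X=\frac{\tau(1-\tau)^{12}}{(1+\tau)^6},$$
which gives $\Omega_1=6$ and $\Omega_2=56$. The first positive critical point of $X$ is $\tau_0=(2\sqrt{22}-9)/7$. Theorem 3.4 therefore applies with $R=X(\tau_0)$, that is, $R^{-1}\approx49.4$.

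## References

[FS] P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.

[GLMMN] D. Galakhov, P. Longhi, T. Mainiero, G. W. Moore, A. Neitzke, Wild wall crossing and BPS giants, *J. High Energy Phys.* 11 (2013), 046.

[GHKK] M. Gross, P. Hacking, S. Keel, M. Kontsevich, Canonical bases for cluster algebras, *J. Amer. Math. Soc.* 31 (2018), 497–608.

[GP] M. Gross, R. Pandharipande, Quivers, curves, and the tropical vertex, *Port. Math.* 67 (2010), 211–259.

[GPS] M. Gross, R. Pandharipande, B. Siebert, The tropical vertex, *Duke Math. J.* 153 (2010), 297–362.

[GV] B. Gustafsson, A. Vasil'ev, *Conformal and Potential Analysis in Hele-Shaw Cells*, Birkhäuser, 2006.

[K] V. G. Kac, Infinite root systems, representations of graphs and invariant theory, *Invent. Math.* 56 (1980), 57–92.

[KS] M. Kontsevich, Y. Soibelman, Stability structures, motivic Donaldson–Thomas invariants and cluster transformations, arXiv:0811.2435.

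[M] T. Mainiero, Algebraicity and asymptotics: an explosion of BPS indices from algebraic generating series, arXiv:1606.02693.

[MR] S. Meinhardt, M. Reineke, Donaldson–Thomas invariants versus intersection cohomology of quiver moduli, *J. Reine Angew. Math.* 754 (2019), 143–178.

[O] S. Okada, On Douglas' conjecture for $m$-Kronecker quivers, arXiv:2611.04862.

[R1] M. Reineke, Poisson automorphisms and quiver moduli, *J. Inst. Math. Jussieu* 9 (2010), 653–667.

[R2] M. Reineke, Cohomology of quiver moduli, functional equations, and integrality of Donaldson–Thomas type invariants, *Compos. Math.* 147 (2011), 943–964.

[S] A. Schofield, General representations of quivers, *Proc. London Math. Soc.* 65 (1992), 46–64.

[W] T. Weist, Localization in quiver moduli spaces, *Represent. Theory* 17 (2013), 382–425.
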